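# Global behaviour of solutions stable at infinity in higher space dimension: generic radial terraces and Mach cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions of $u_t=-\nabla V(u)+\Delta u$ in $\mathbb R^d$, $d\ge2$, that approach a stable equilibrium as $|x|\to\infty$. No symmetry or sign condition is imposed. For generic $V$, radial solutions are known to split into a stack of spherical fronts. We show that this description does not extend to all solutions: in every state dimension it fails on an open set of potentials. For an open set of scalar potentials we construct a compactly supported solution in which one phase asymptotically fills the convex hull of a ball and a point. In the scalar case we also show that such behaviour is exceptional. For a generic potential and any initial condition stable at infinity, all small tilts $V(u)-\lambda u$ but finitely many produce a terrace of spherical fronts, which need not be monotone. Finally, for any scalar potential and any bounded initial condition, almost every tilt gives local convergence to a stable constant.

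## 1 Introduction

The equations studied here are the parabolic gradient systems
$$u_t=-\nabla V(u)+\Delta u,\qquad x\in\mathbb R^d,\quad u\in\mathbb R^n,\tag{1}$$
where $d\ge 2$ and the potential $V$ is coercive. They are gradient flows in every uniformly moving frame. For $c\in\mathbb R^d$ and a sufficiently localized solution,
$$\frac{d}{dt}\int e^{c\cdot(x-ct)}\Big(\tfrac12|\nabla u|^2+V(u)\Big)dx=-\int e^{c\cdot(x-ct)}\,|u_t+c\cdot\nabla u|^2dx .\tag{2}$$

On the line, Risler [R1] used this structure to extend the program of Fife and McLeod [FM] to systems. For generic $V$, every solution close to stable equilibria at infinity splits into terraces of travelling fronts and a standing pattern. He proved the analogue for radial solutions in [R2]. Without symmetry, he showed in [R3] that a solution which does not invade the equilibrium at infinity relaxes. The global behaviour of invading solutions was left open.

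The natural guess is a stack of spherical fronts, and the scalar theory supports it [AW, J, U]. Du and Matano [DM2] prove it for solutions assumed to converge locally to a stable state $p$, when the nonlinearity has no zero outside the interval between $p$ and the state at infinity. Their terraces are therefore monotone. They also expect local convergence to a constant to be generic. Local convergence or quasiconvergence is known for nonnegative compactly supported data [DP] and for radial data with a stable limit [P2]. It can fail for general bounded data [P1].

This paper shows that the guess is wrong as a statement about all solutions, and generically right in the scalar case.

- For scalar equations, convergence to a radial terrace holds for an open and dense set of pairs (potential, initial condition stable at infinity). The terrace may rise and fall through any number of wells (Theorem 1). Local convergence to a constant is generic even among all bounded data (Theorem 2).
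- For an open set of scalar potentials, some compactly supported solution has a non-spherical asymptotic shape, which we determine exactly (Theorem 3).
- In every state dimension there is an open set of potentials for which even the leading front can fail to approach a spherical travelling front (Theorem 4). So no generic hypothesis on $V$ can remove the symmetry assumption from [R2].

Theorems 1 and 2 rest on one observation: an arbitrarily small tilt of the potential pays for a drift at nonzero speed. Any persistent feature of a solution therefore has size proportional to $t$ for neighbouring tilts. In Theorem 3, a weak phase runs ahead of a stronger one and slows it down. At the threshold where the strong phase breaks through, it touches the leading front in a single direction, and this contact acts as a supersonic source.

Several tools are borrowed. The barriers are those of [FM], iterated in discrete time as in [W] and used on moving balls as in [BS]. Comparison with small translates appears in the sharp threshold theorem of [DM1]. The sliding argument follows [BH], and negative weighted energy as a criterion for propagation comes from [M]. Non-spherical spreading sets are known in heterogeneous media, for instance near a line of fast diffusion [BRR] or in periodic media [GR]. Here the medium is homogeneous and isotropic.

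## 2 Assumptions, notation, and statement of the results

### 2.1 Semi-flow and solutions stable at infinity

Let $\mathcal V_n$ be the set of $C^2$ potentials on $\mathbb R^n$ with $\liminf_{|u|\to\infty}u\cdot\nabla V(u)/|u|^2>0$. Two potentials are close if the difference of their gradients is small in $C^1_b$. Let $X$ be the space of bounded continuous initial conditions. Solutions are global and bounded, with bounded derivatives for $t\ge1$ [R3].

A *well* is a critical point of $V$ with positive definite Hessian. A solution is *stable at infinity* if, for some well $m$,
$$\limsup_{|x|\to\infty}|u(x,t)-m|\to0\quad\text{as }t\to\infty .$$
By [R3], this holds as soon as the left side is small enough at one time, so it is an open condition on $(V,u_0)$. Also by [R3], $u\to m$ uniformly on $\{|x|\ge ct\}$ for $c$ large. The infimum of such $c$ is the *invasion speed*.

### 2.2 Scalar fronts and terraces

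Let $n=1$ and $f=-V'$. For wells $q\neq p$, a *front* $(q,p)$ is a strictly monotone solution of
$$\phi''+c\phi'+f(\phi)=0,\qquad\phi(-\infty)=q,\quad\phi(+\infty)=p .$$
Its speed is written $c(q,p)$, so $c(p,q)=-c(q,p)$. We use the following classical facts; see [FM, Section 2].

**(F1)** A front is unique up to translation and approaches its limits exponentially. Its speed has the sign of $V(p)-V(q)$. By the implicit function theorem it persists under $C^1$-small changes $\delta f$, and the first variation of its speed is $-\int e^{c\xi}\delta f(\phi)\phi'\big/\int e^{c\xi}\phi'^2$.

**(F2)** Suppose all critical points are nondegenerate. Adjacent wells are joined by a front. If $q$ lies between $p$ and $r$ and $c(r,q)>c(q,p)$, then the front $(r,p)$ exists and its speed lies strictly between these two. Any two wells $p\ne q$ are joined by a unique *chain*: a monotone sequence of wells $p=q_0,\dots,q_k=q$, with fronts $(q_i,q_{i-1})$ whose speeds do not increase with $i$.

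**Definition (convergence to a radial terrace).** A scalar solution *converges to a radial terrace* if there are wells $m_0,\dots,m_k$ with $k\ge0$, fronts $\phi_i=(m_i,m_{i-1})$ with speeds $c_1>\dots>c_k>0$, and bounded functions $\zeta_i$, such that
$$u(x,t)-m_0-\sum_{i=1}^k\Big[\phi_i\Big(|x|-c_it+\frac{d-1}{c_i}\log t-\zeta_i\big(\tfrac{x}{|x|},t\big)\Big)-m_{i-1}\Big]\to0$$
uniformly in $x\ne0$. The sequence $m_0,\dots,m_k$ need not be monotone.

### 2.3 Generic hypothesis on the potential

**(G)** All critical points of $V$ are nondegenerate, and fronts joining different ordered pairs of wells have different speeds.

This hypothesis is open in $\mathcal V_1$. Indeed, chains with distinct speeds persist, and by uniqueness of chains no other front can appear.

It is also dense. Nondegeneracy is obtained from Sard's theorem. The fronts of a chain occupy disjoint intervals, so (F1) lets us make their speeds strictly decreasing. The remaining coincidences can be removed because the speeds of different fronts have different first variations.

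### 2.4 Main results

For $\lambda\in\mathbb R$, let $u^\lambda$ be the solution with initial condition $u_0$ for the tilted potential $V_\lambda(u)=V(u)-\lambda u$.

**Theorem 1 (generic convergence to a radial terrace).** *Let $n=1$, let $V\in\mathcal V_1$ satisfy (G), and let $u_0\in X$ be stable at infinity. There is $\lambda_0>0$ such that $u^\lambda$ converges to a radial terrace for all $\lambda\in[-\lambda_0,\lambda_0]$ but finitely many.*

*The pairs $(V,u_0)$ whose solution converges to a radial terrace form an open and dense subset of the set of pairs stable at infinity.*

**Corollary.** *Let $X_\infty\subset X$ consist of the functions having a limit at infinity. For $V$ in a residual subset of $\mathcal V_1$, convergence to a radial terrace holds for an open and dense set of initial conditions in $X_\infty$.*

**Theorem 2 (arbitrary bounded data).** *Let $V\in\mathcal V_1$ and $u_0\in X$ be arbitrary. For almost every $\lambda\in\mathbb R$ there are a well $m$ of $V_\lambda$ and $c>0$ such that $u^\lambda\to m$ uniformly on $\{|x|\le ct\}$.*

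The next two results concern three-well potentials. The middle well is translated to $0$, and $V(0)=0$.

**(H)** The scalar potential has exactly five critical points, all nondegenerate. Its wells are $a<0<b$, and the speeds $c_a=c(a,0)$, $c_b=c(b,0)$, $c_*=c(b,a)$ satisfy $0<c_*<c_a<c_b$.

An example, up to translation, is $f(u)=u(u^2-\alpha^2)(1-u^2)+\lambda$ with $0<\alpha^2<1/3$ and $\lambda>0$ small. Let $e_1$ be the first basis vector, and let $K$ be the convex hull of $\overline B(0,c_*)\cup\{c_ae_1\}$.

**Theorem 3 (Mach cone).** *There is a nonempty open set of potentials in $\mathcal V_1$, all satisfying (H), for each of which some solution with compactly supported initial condition satisfies*
$$u(ty,t)\to\begin{cases}b&\text{in the interior of }K,\\ a&\text{in }B(0,c_a)\setminus K,\\0&\text{for }|y|>c_a,\end{cases}$$
*locally uniformly in each of these three open sets.*

For systems, we only ask about the outermost front. A solution *has a spherical leading front* if there are:

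- a speed $c>0$ and a bounded nonconstant solution of $\phi''+c\phi'=\nabla V(\phi)$ with $\phi(+\infty)=m$,
- a function $r$ with $r(t)/t\to c$, and a bounded function $\zeta$,

such that for every $R>0$,
$$\sup_{|x|\ge r(t)-R}\big|u(x,t)-\phi\big(|x|-r(t)-\zeta(\tfrac x{|x|},t)\big)\big|\to0 .$$

**Theorem 4 (failure in every state dimension).** *Let $n\ge1$, let $W\in\mathcal V_1$ satisfy (H), and let $V_0(u)=W(u_1)+\frac12(u_2^2+\dots+u_n^2)$. For every $V\in\mathcal V_n$ close enough to $V_0$, some compactly supported perturbation of a well produces a solution with positive invasion speed and no spherical leading front.*

Theorems 1 and 2 use the maximum principle and are proved only for $n=1$. We do not know whether, for systems, the failure in Theorem 4 can occur on an open set of initial conditions.

## 3 Preliminaries

### 3.1 Notation

In this section $n=1$, and all functions are bounded by a fixed constant. Fix $\eta,\mu>0$ such that $f'\le-\mu$ within distance $3\eta$ of each well under consideration. Each front then satisfies, for some constant $k_0$,
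$$\pm\big(f(\phi)-f(\phi\pm\theta)\big)+k_0\theta|\phi'|\ge\mu\theta\qquad(0\le\theta\le2\eta).\tag{3}$$

Given a sign $\sigma$ and a well $p$, we write $u\succeq p$ if $\sigma(u-p)\ge-\eta$, and $u\succ p$ if $\sigma(u-p)\ge-\eta/2$. When a front $(q,p)$ is in use, $\sigma$ is the sign of $q-p$. A *$\kappa$-solution* is a function with $|u_t-\Delta u-f(u)|\le\kappa$.

### 3.2 Local propagation

**Lemma 1 (one step).** *Let $(q,p)$ be a front and $c'<c(q,p)$. For every large $\tau$ there are $\ell,\kappa>0$ with the following property. Let $u$ be a $\kappa$-solution, $h\in[\tau,2\tau]$, and $e$ a unit vector.*

1. *If $u(\cdot,t)\succeq p$ on $B(x,\ell)$, then $u(x,t+h)\succ p$.*
2. *If in addition $u(\cdot,t)\succeq q$ on $\{z\in B(x,\ell):(z-x)\cdot e\le-c'h\}$, then $u(x,t+h)\succ q$.*

*Proof.* Take $q>p$, $t=0$ and $c=c(q,p)$. Normalize the front by $\phi(0)=p+\eta$, and set $\theta(s)=2\eta e^{-\mu s}$. By (3),
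$$v(z,s)=\phi\Big((z-x)\cdot e+c'h-cs+k_0\int_0^s\theta\Big)-\theta(s)$$
is a subsolution. Under the hypotheses of assertion 2, $v(\cdot,0)\le u(\cdot,0)$ on $B(x,\ell)$. For $\tau$ large, $v(x,h)\ge q-\eta/4$.

The function $w=(v-u)^+$ satisfies $w_t\le\Delta w+Cw+\kappa$ and vanishes initially on $B(x,\ell)$. Hence $w(x,h)\le\eta/4$ if $\ell$ is large and $\kappa$ is small. For assertion 1, use $v=p-\theta$. ∎

**Lemma 2 (moving balls).** *Let $(q,p)$ be a front and $c'<c(q,p)$. For every large $\tau$ there are $\varrho,\kappa>0$ with the following property. Let $z(t)$ and $r(t)\ge\varrho$ be affine on $[t_0,t_1]$ with $|z'|+r'\le c'$, and put $\mathcal T=\{t_0\}\cup[t_0+\tau,t_1]$. Suppose a $\kappa$-solution satisfies $u\succeq p$ on $B(z(t),r(t)+\varrho)$ for all $t\in\mathcal T$. If $u\succeq q$ on $B(z(t),r(t))$ for $t=t_0$, then this holds for all $t\in\mathcal T$.*

*Proof.* Every $t\in\mathcal T\setminus\{t_0\}$ equals $t'+h$ with $t'\in\mathcal T$ and $h\in[\tau,2\tau]$, so we argue by induction. Use Lemma 1 with a speed $c''\in(c',c(q,p))$ and with $(c''-c')\tau\ge1$.

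A point $x\in B(z(t),r(t))$ satisfies $|x-z(t')|\le r(t')+c'h$. Take $e$ in the direction of $x-z(t')$. The set in assertion 2 then lies in $\{(\cdot-z(t'))\cdot e\le r(t')-1\}$ and has width at most $2\ell$. For $\varrho$ large it is therefore contained in $B(z(t'),r(t'))$. ∎

Suppose $c'<0$ and $u\succeq p$ everywhere. Taking unions of large balls, Lemma 2 also applies to half-spaces and to exteriors of balls receding at speed $|c'|$.

### 3.3 Limit sets

For a solution $u$, let $\overline U(y)$ and $\underline U(y)$ be the upper and lower limits of $u(x,t)$ as $t\to\infty$ and $x/t\to y$. Along a sequence realizing $\overline U(y)$, translates of $u$ converge to an entire solution that attains its maximum. Hence
$$f(\overline U)\ge0,\qquad\text{and likewise}\qquad f(\underline U)\le0.\tag{4}$$

For a well $p$, set
$$G_p^+=\{\underline U\ge p\},\qquad G_p^-=\{\overline U\le p\}.$$
By (4), $y\in G_p^\sigma$ if and only if, for some $\delta>0$, $u\succeq p$ on $B(ty,\delta t)$ for all large $t$. In particular these sets are open.

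A point $y$ is a *germ* of $q$, for the sign $\sigma$, if $u(\cdot,t_j)\succeq q$ on balls $B(x_j,R_j)$ with $t_j\to\infty$, $R_j\to\infty$ and $x_j/t_j\to y$. The germs of $q$ form a closed set containing $G_q^\sigma$.

**Lemma 3 (boundary speed and filling).** *Let $(q,p)$ be a front with speed $c$.*

1. *Let $y\in G_p^\sigma\setminus G_q^\sigma$ lie on the boundary of an open ball contained in $G^\sigma_q$, with outward normal $\nu$ at $y$. Then $y\cdot\nu\ge c$.*
2. *Let $\Omega\subset G_p^\sigma\cap B(0,c)$ be open and connected. If a germ of $q$ is joined to a point of $\Omega$ by a closed segment contained in $G_p^\sigma$, then $\Omega\subset G_q^\sigma$.*

*Proof.* 1. Suppose $y\cdot\nu<c'<c$. Shrink the ball to $B(y_1,r)$, with $y_1=y-r\nu$ and $\overline B(y,4r)\subset G_p^\sigma$. For small $\varepsilon>0$, and then small $\delta>0$,
$$|(1+\varepsilon)y-y_1|=r+\varepsilon\,y\cdot\nu+O(\varepsilon^2)<r+\varepsilon c'-2\delta .$$
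At every large time $t$ we have $u\succeq q$ on $B(ty_1,(r-\delta)t)$. By Lemma 2, $u\succeq q$ on $B((1+\varepsilon)ty,\delta t)$ at time $(1+\varepsilon)t$. So $y\in G_q^\sigma$, a contradiction.

2. Let $y_0$ be a germ, with $[y_0,y]\subset G^\sigma_p$ and $|y|<c$. For $j$ large and $\delta$ small, apply Lemma 2 with
$$z(t)=x_j+(t-t_j)y,\qquad r(t)=\varrho+\delta(t-t_j).$$
After division by $t$, these balls stay near $[y_0,y]$ and tend to $B(y,\delta)$. Hence $y\in G_q^\sigma$, and $y$ is itself a germ. Repeating this along polygonal paths covers $\Omega$. ∎

### 3.4 Stability of radial terraces

Consider wells $m_0,\dots,m_k$ and fronts with speeds $c_1>\dots>c_k>0$. Put $c_0=+\infty$ and $c_{k+1}=-\infty$. Let $J_\varepsilon(r)$ be the smallest interval containing all $m_i$ with $c_{i+1}-\varepsilon\le r\le c_i+\varepsilon$.

**Lemma 4 (trapping).** *For every small $\varepsilon$ there is $T_0$ such that, if*
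$$\operatorname{dist}\big(u(x,T),J_\varepsilon(|x|/T)\big)\le\varepsilon\quad\text{for all }x\tag{5}$$
*at some time $T\ge T_0$, then $u$ converges to this radial terrace. The constants are locally uniform in $V$.*

*Proof.* Let $\sigma_i$ be the sign of $m_i-m_{i-1}$, and let $\langle x\rangle=\sqrt{1+|x|^2}$. Set
$$r_i=c_it-\tfrac{d-1}{c_i}\log t,\qquad\theta=2\varepsilon(T/t)^{3/2},\qquad\xi=2\varepsilon T+k_0\int_T^t\theta\le C\varepsilon T,$$
$$u^\pm=m_0+\sum_i\big[\phi_i(\langle x\rangle-r_i\mp\sigma_i\xi)-m_{i-1}\big]\pm\theta .$$
For $T$ large, (5) gives $u^-\le u\le u^+$ at time $T$. A direct computation gives
$$u^+_t-\Delta u^+-f(u^+)=\sum_i\big[f(\phi_i)+k_0\theta|\phi_i'|\big]-f(u^+)+\theta'+\mathcal R,$$
$$\mathcal R=\sum_i\Big[\Big(\frac{d-1}{c_it}-\frac{d-1}{\langle x\rangle}-\frac1{\langle x\rangle^3}\Big)\phi_i'+\frac{\phi_i''}{\langle x\rangle^2}\Big].$$

For $\varepsilon$ small, the fronts are at distance of order $t$ from each other and from the origin. At each point, all the $\phi_i$ but one are thus exponentially close, in $t$, to a well. By (3), the right side is at least $\mu\theta+\theta'+\mathcal R-Ce^{-\gamma t}$ for some $\gamma>0$.

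The exponential decay of $\phi_i'$ and $\phi_i''$ gives $|\mathcal R|\le C(\varepsilon T+\log t)/t^2$. Also $|\theta'|\le 2\theta/T$. For $T$ large, all error terms are absorbed by $\mu\theta$, so $u^+$ is a supersolution. In the same way $u^-$ is a subsolution.

Thus $u^-\le u\le u^+$ for $t\ge T$, with $\xi$ bounded and $\theta\to0$. Any limit of translates of $u$ centred on $|x|=r_i(t)$ is an entire solution lying between two translates of a planar front $\phi_i(x\cdot e-c_it)$. Such a solution is itself a translate of that front [BH, Theorem 3.1].

For large $t$, choose a bounded $\zeta_i(\omega,t)$ with $u((r_i+\zeta_i)\omega,t)=\phi_i(0)$. The asserted convergence holds at bounded distance from the fronts by the preceding rigidity. Elsewhere it follows from the barriers. ∎

## 4 Generic behaviour

### 4.1 Effect of a tilt

Let $I$ be a compact interval on which all critical points of $V_\lambda$ are nondegenerate. They depend continuously on $\lambda$, and we label them accordingly. As $\lambda$ increases, the wells increase and the local maxima decrease. Let $M>0$ bound $|\nabla u^\lambda|$ for $t\ge1$ and $\lambda\in I$.

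**Lemma 5 (a tilt pays for a drift).** *Let $\lambda<\lambda'$ in $I$ and $\delta=(\lambda'-\lambda)/(2M)$. Then*
$$u^{\lambda'}(x',t)\ge u^\lambda(x,t)\qquad\text{if }|x'-x|\le2\delta(t-1).$$
*Suppose further that $z$ is a local maximum, $q$ is the well just above it, and $\liminf u^\lambda(x_j,t_j)\ge z(\lambda)$ with $t_j\to\infty$. Then there is $h>0$ such that $u^{\lambda'}(\cdot,t_j+h)\ge q(\lambda')-\eta$ on $B(x_j,\delta t_j)$ for $j$ large.*

*Proof.* For $|v|\le2\delta$, the function $w(x,t)=u^\lambda(x+(t-1)v,t)$ satisfies
$$w_t-\Delta w-f(w)=\lambda+v\cdot\nabla w\le\lambda',\qquad w(\cdot,1)\le u^{\lambda'}(\cdot,1).$$
The first claim follows by comparison.

At time $t_j$, the solution $u^{\lambda'}$ therefore exceeds a constant larger than $z(\lambda')$ on $B(x_j,2\delta(t_j-1))$. The equation $\dot v=f(v)+\lambda'$ carries this constant above $q(\lambda')-\eta/2$ in a finite time $h$. The estimate on $(v-u)^+$ from Lemma 1 gives the second claim. ∎

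The symmetric statement holds when $\lambda$ is decreased.

### 4.2 Asymptotic shape

Assume the hypotheses of Theorem 1. Take $I=[-\lambda_0,\lambda_0]$ so small that (G) and stability at infinity hold throughout $I$.

For a well $p$ and a rational $r>0$, let $\rho^+_{p,r}(\lambda)$ be the largest $|y|\le r$ such that $\overline U{}^\lambda(y)>p(\lambda)$. Set it equal to $-1$ if there is no such $y$. Define $\rho^-_{p,r}$ likewise, using $\underline U^\lambda(y)<p(\lambda)$.

By (4) and Lemma 5, if $\overline U{}^\lambda(y)>p(\lambda)$, then for every $\lambda'>\lambda$ all points near $y$ are germs of the next well above $p$. So $\rho^+_{p,r}$ is nondecreasing, and
$$0\le\rho^+_{p,r}(\lambda)<r,\quad\lambda'>\lambda\quad\Longrightarrow\quad\rho^+_{p,r}(\lambda')>\rho^+_{p,r}(\lambda).\tag{6}$$
Symmetrically, $\rho^-_{p,r}$ is nonincreasing.

Call an interior point $\lambda$ of $I$ *regular* if, for all $p$ and $r$, both functions are continuous at $\lambda$ and $0\le\rho^+_{p,r}(\lambda)=\rho^-_{p,r}(\lambda)<r$ does not hold. By monotonicity and (6), all $\lambda$ but countably many are regular. At a regular $\lambda$, neither function equals $0$, since by (6) it would jump to $-1$ on one side.

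**Proposition 1 (radial step function).** *Let $\lambda$ be regular. There are wells $m_0,\dots,m_k$ and fronts $(m_i,m_{i-1})$ with speeds $c_1>\dots>c_k>0$ such that $\overline U=\underline U=m_i$ for $c_{i+1}<|y|<c_i$. On $|y|=c_i$, both functions lie between $m_i$ and $m_{i-1}$.*

*Proof.* Suppose $\overline U=\underline U=m$ on the sphere $|y|=r$, with $m$ a well and $r$ rational. This holds for $r$ large, with $m=m_0$ the well at infinity. Then $\rho^\pm_{m,r}<r$. If both equal $-1$, then $\overline U=\underline U=m$ on $\overline B(0,r)$ and we stop. Otherwise, by symmetry and regularity, we may assume
$$\rho:=\rho^+_{m,r}>\max(0,\rho^-_{m,r}).$$

Let $q>m$ be the lowest well with $\rho^+_{q,r}<\rho$, and let $q'$ be the well just below $q$. Then $\rho^+_{q',r}(\lambda)=\rho$. By left continuity of $\rho^+_{q',r}$ and Lemma 5, $q$ has germs of modulus arbitrarily close to $\rho$. Hence it has a germ $y_0$ with $|y_0|=\rho$.

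Put $\rho_0=\max(0,\rho^-_{m,r},\rho^+_{q,r})<\rho$. Then
$$\{\rho_0<|y|\le r\}\subset G_m^+\cap G_q^-,\qquad\{\rho<|y|\le r\}\subset G_m^- .$$
Let $m=q_0<\dots<q_l=q$ be the chain from $m$ to $q$, with speeds $s_1>\dots>s_l$.

Apply Lemma 3(1) at $y_0$ to the front $(q_{l-1},q)$, using a small ball outside $B(0,\rho)$. This gives $-\rho\ge-s_l$. Hence $s_1\ge s_l\ge\rho$.

Next apply Lemma 3(2) to the front $(q_1,m)$. The annulus $\{\rho_0<|y|<\min(s_1,r)\}$ is connected because $d\ge2$, so it lies in $G^+_{q_1}$. It cannot meet $G_m^-$, so $s_1\le\rho$.

Therefore $l=1$, $\rho=c(q,m)$, and $\overline U=\underline U=q$ for $\rho_0<|y|<\rho$. We repeat the argument with the well $q$ and a rational radius in $(\rho_0,\rho)$. Since $V_\lambda(q)<V_\lambda(m)$, the process terminates. ∎

### 4.3 Proof of Theorem 1 and its corollary

By (G), we may shrink $I$ so that one $\varepsilon$ works in Lemma 4 for all $\lambda\in I$ and all possible terraces. We may also assume that wells and speeds vary by less than $\varepsilon/2$ on $I$.

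If $\lambda$ is regular, Proposition 1 gives (5) with $\varepsilon/2$ for all large $T$. Suppose two regular values $\lambda_1\le\lambda_2$ have the same sequence of wells. Since $u^{\lambda_1}\le u^\lambda\le u^{\lambda_2}$, condition (5) then holds for every $\lambda\in[\lambda_1,\lambda_2]$.

There are only finitely many sequences of wells. So convergence to a terrace holds on a finite union of intervals whose complement in $I$ is countable, and therefore finite.

Density of the convergent pairs follows from this and the density of (G). For openness, a convergent solution satisfies (5) with $\varepsilon/2$ at a large time. Nearby pairs then satisfy (5) by continuous dependence. Theorem 1 is proved. ∎

If $V$ satisfies (G), every $u_0\in X_\infty$ whose limit is not a local maximum of $V$ is stable at infinity. So the convergent pairs are open and dense in $\mathcal V_1\times X_\infty$. For each set $O$ in a countable base of $X_\infty$, the potentials admitting a convergent $u_0\in O$ form an open dense set. Intersecting these sets proves the corollary. ∎

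### 4.4 Proof of Theorem 2

By Sard's theorem it suffices to work on an interval $I$ as in Section 4.1. For distinct wells, the derivative of $V_\lambda(p)-V_\lambda(q)$ in $\lambda$ is $q-p\ne0$. We discard the finitely many $\lambda$ at which two wells have equal depth.

For each well $p$, the conditions $\limsup_t\sup_xu^\lambda>p$ and $\liminf_t\inf_xu^\lambda<p$ define subintervals of $I$. We discard their endpoints too.

Fix a remaining $\lambda$. Let $[p_-,p_+]$ be the smallest interval bounded by wells that contains $\liminf_t\inf_xu^\lambda$ and $\limsup_t\sup_xu^\lambda$. If $p_-=p_+$, we are done. Otherwise apply Lemma 5, starting from a slightly smaller tilt. It shows that $u^\lambda\ge p_+-\eta$ on arbitrarily large balls at arbitrarily late times. Symmetrically, $u^\lambda\le p_-+\eta$ on such balls.

Let $p$ be the deepest well in $[p_-,p_+]$. If $p>p_-$, the last front of the chain from $p_-$ to $p$ has positive speed, hence so do all its fronts. Apply Lemma 2 to these fronts in turn, with concentric balls expanding at a common speed $c'>0$. This gives $0\in G_p^+$, which is trivially true if $p=p_-$. Symmetrically $0\in G_p^-$. Both sets are open, so Theorem 2 is proved. ∎

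## 5 Threshold solutions for three-well potentials

In this section $f=-W'$, where $W$ satisfies (H). Fix speeds $v_\pm$ with $c_*<v_-<v_+<c_a$.

### 5.1 Shells

Let $q\in\{a,b\}$, and let $\sigma$ be the sign of $q$. A function has the *$q$-shell* $[R_1,R_2]$ on a set $D$ if, at the points of $D$, it is $\succeq q$ for $R_1\le|x|\le R_2$ and $\succeq0$ for $|x|\ge R_1$.

**Lemma 6 (persistence of shells).** *There are $\tau,\ell,L,\kappa>0$ with the following property. Let $u$ be a $\kappa$-solution with values in $[a-\eta,b+\eta]$. Suppose $u(\cdot,t_0)$ has the $q$-shell $[R,R+L]$ on $B(z,r)$, where $R\ge L$ and $r\le\infty$. Then for $s\ge\tau$, $u(\cdot,t_0+s)$ has the $q$-shell*
$$[R+v_-s,\ R+L+v_+s]\quad\text{on }B(z,r-\ell s),$$
*with $\succ$ in place of $\succeq$. The same holds, for any $R$, with $|x|$ replaced by $x_1$.*

*Proof.* We proceed by steps $h\in[\tau,2\tau]$, as in Lemma 2. Each step uses only values within distance $\ell$. Let $[R_1,R_2]$ be the current shell and $|x|\ge R_1+v_-h$. Take $L$ large compared with $\ell^2$.

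- If $|x|\le R_2-\ell$, apply Lemma 1(2) to the front $(q,q')$, where $\{q,q'\}=\{a,b\}$. Use $e=-x/|x|$ and $c'=-v_-<-c_*$.
- If $R_2-\ell\le|x|\le R_2+v_+h$, apply Lemma 1(2) to the front $(q,0)$. Use $e=x/|x|$ and $c'\in(v_+,c_a)$, with $(c'-v_+)\tau\ge1$.
- If $|x|\ge R_2$, Lemma 1(1) gives $u\succ0$.

These three cases give the next shell. ∎

A solution is *of type $q$* if at some time it has a $q$-shell $[R,R+L]$ on $\mathbb R^d$, with $R\ge L$. By Lemma 6, each type is an open condition. The two types exclude each other, since their shells would eventually overlap.

**Lemma 7 (takeover).** *Let $u$ be a scalar solution with compactly supported data in $[a,b]$. Then $\{|y|>c_a\}\subset G_0^+$. If $b$ has a germ with $|y|>c_a$, then $u$ is of type $b$.*

*Proof.* For the first claim, apply Lemma 3(1) to the front $(0,a)$ at an outermost point of the complement of $G_0^+$. For the second, Lemma 3(2) with the front $(b,0)$ gives $\{c_a<|y|<c_b\}\subset G_b^+$. ∎

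### 5.2 Existence of a threshold solution

Let $V$ be close to $V_0$. After a translation, $0$ is a well of $V$ and $V(0)=0$. Consider data with values in $[a,b]\times\{0\}$. By the maximum principle, $u_1$ is a $\kappa$-solution with values in $[a-\eta,b+\eta]$, and the other components are uniformly as small as we wish. Types refer to $u_1$.

Call a scalar function *polar monotone* if, on each sphere centred at $0$, it is a nondecreasing function of $x_1$. Scalar equations preserve this property, by reflection in hyperplanes through $0$.

**Proposition 2 (threshold solution).** *Let $c'\in(v_+,c_a)$. For $V$ close enough to $V_0$, there is a compactly supported, polar monotone function $w$ with values in $[a,b]$ such that the solution starting from $(w,0,\dots,0)$ is of neither type. Moreover, for every $c''<c'$ and all large $t$,*
$$|u(x,t)|>\eta\quad\text{at some point with }x_1\le-c''t.\tag{7}$$

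*Proof.* The front $\phi=(a,0)$ satisfies $(W(\phi)-\frac12\phi'^2)'=c_a\phi'^2$. Integrating by parts,
$$\int e^{c'\xi}\big(\tfrac12\phi'^2+W(\phi)\big)d\xi=\Big(1-\frac{c_a}{c'}\Big)\int e^{c'\xi}\phi'^2d\xi<0 .$$
Truncate $\phi$ to a smooth monotone $\chi$, equal to $a$ near $-\infty$ and to $0$ near $+\infty$, keeping this integral negative. Let
$$\mathcal E[w]=\int e^{-c'x_1}\big(\tfrac12|\nabla w|^2+V(w)\big)dx,\qquad w_0(x)=\chi(|x|-R).$$
The mean of $e^{-c'x_1}$ on the sphere $|x|=r$ is asymptotic to a positive multiple of $r^{-(d-1)/2}e^{c'r}$. So, for $V=V_0$ and $R$ large, $\mathcal E[w_0]<0$. Also $w_0$ is of type $a$.

Let $\psi$ be smooth, radial, nonincreasing and compactly supported, with values in $[0,b]$ and equal to $b$ on a large ball. Put
$$w_\theta=w_0+\theta\,\psi(\cdot-R'e_1),\qquad0\le\theta\le1 .$$
For $R'$ large, these functions are polar monotone, take values in $[a,b]$, and satisfy $\mathcal E[w_\theta]<0$.

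Let $V=V_0$, start from $w_1$, and fix $c_a<s<s'<c_b$. By Lemma 2 for the front $(0,a)$, $u_1\ge-\eta$ on a half-space $\{x_1>C+st\}$, where $C$ does not depend on $R'$. By Lemma 2 for the front $(b,0)$, $u_1\ge b-\eta$ on a slowly growing ball centred at $(R'+s't)e_1$. So $w_1$ is of type $b$, by Lemma 7.

The types of $w_0$ and $w_1$ and the signs of $\mathcal E[w_\theta]$ persist for $V$ near $V_0$. Since $[0,1]$ is connected, some $w_\theta$ is of neither type.

Its solution has Gaussian decay in space, so (2) applies with $c=-c'e_1$. Thus $e^{-c'^2t}\mathcal E[u(\cdot,t)]\le\mathcal E[w_\theta]<0$. We have $V\ge0$ where $|u|\le\eta$, and $|u|\le\eta$ outside a ball of radius $Ct$. If (7) failed at a large time $t$, the left side would be at least $-Ct^de^{-c'(c'-c'')t}$. This tends to $0$, a contradiction. ∎

### 5.3 A Liouville property

**Lemma 8 (sliding).** *Let $\phi$ be a front $(q,p)$ with $q>p$ and speed $c$. Let $U\le q$ be a bounded entire solution with $U\le p+\eta$ on $\{x\cdot e\ge ct,\ t\le0\}$. Then either $U\le p$, or a sequence of translates of $U$ by points of the plane $\{x\cdot e=ct\}$ converges to a translate of $\phi(x\cdot e-ct)$. The symmetric statement holds for $q<p$.*

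*Proof.* Put $\xi=x\cdot e-ct$ and normalize $\phi(0)=q-\eta$. On $\{t\le0\}$, consider $w_h=U-\phi(\xi-h)$.

Suppose $\sup w_h>0$, and translate along a maximizing sequence. At the maximum point of the limit, $U>\phi$ and $f(U)\ge f(\phi)$. This is impossible if $U\le p+\eta$ or $\phi\ge q-\eta$ there. Hence $w_h\le0$ everywhere as soon as $w_h\le0$ on the slab $\{h\le\xi\le0\}$. In particular $w_h\le0$ for $h>0$.

Let $h_*$ be the infimum of those $h$ with $w_h\le0$. If $h_*=-\infty$, then $U\le p$. Otherwise $w_{h_*}$ tends to $0$ along a sequence in $\{h_*-1\le\xi\le0\}$, for if not, $h_*$ could be lowered. Along this sequence the translates of $U$ converge to a solution touching the front from below. By the strong maximum principle, it coincides with the front. ∎

### 5.4 Proof of Theorem 4

We first show the following, for $c'$ close to $c_a$ and $V$ close to $V_0$. Let $\phi$ be a nonconstant travelling wave of speed $c\ge c'$, with $\phi(+\infty)=0$ and with the bounds of Section 5.2. Then its first component has a planar $q$-shell of length $L$, for $q=a$ or $q=b$.

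If not, there are counterexamples $\phi_j$, with speeds $c_j$ satisfying $\liminf c_j\ge c_a$ and with $V_j\to V_0$. An ancient solution confined to $\{|u|\le\eta/2\}$ vanishes, by the maximum principle for $|u|^2$. So we can normalize
$$|\phi_j(0)|=\eta/2,\qquad|\phi_j|\le\eta/2\ \text{ on }[0,\infty).$$
The speeds $c_j$ are bounded. Otherwise a limit of $\phi_j(x_1-c_jt)$ would be confined in this way for $t<0$, yet nonzero at the origin.

A subsequence therefore converges to a nonconstant scalar wave $\phi$, with values in $[a,b]$ and speed at least $c_a$. By Lemma 8, either $\phi$ is the front $(a,0)$ or $\phi\ge0$. In the second case, $W(\phi)-\frac12\phi'^2$ increases to $0$. So $\phi(-\infty)$ is a critical point in $[0,b]$ where $W<0$, namely $b$. In both cases $\phi_j$ has a shell for $j$ large, a contradiction.

Now fix such a $c'$ and take the solution of Proposition 2. By (7), its invasion speed is at least $c'$. Suppose it has a spherical leading front $\phi$, whose speed is then $c\ge c'>v_-$.

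Apply the planar form of Lemma 6 to $\phi(x_1-ct)$. In the moving frame, the rear end of the shell goes to $-\infty$. So the first component of $\phi$ is $\succ0$ everywhere and $\succ q$ on a left half-line. Since the shift $\zeta$ is bounded, $u$ has a $q$-shell of length $L$ on $\mathbb R^d$ at large times. This contradicts Proposition 2. Theorem 4 is proved. ∎

## 6 Proof of Theorem 3

### 6.1 Choice of the potential

**Lemma 9 (nucleation at nearly maximal speed).** *Let $(q,p)$ be a front with $q>p$ and speed $c>0$. There is $\kappa>0$ with the following property. Let $U$ be an entire $\kappa$-solution with values in $[p-\kappa,q+\kappa]$ such that*
$$U\le p+\eta\ \text{ on }\{x\cdot e\ge(c-\kappa)t,\ t\le0\},\qquad\sup_{t\le0}U>p+\eta .$$
*Then $U\ge q-\eta$ on arbitrarily large balls. The symmetric statement holds for $q<p$.*

*Proof.* Take counterexamples $U_j$ with $\kappa_j\to0$. Translate each to a point of $\{U_j>p+\eta,\ t\le0\}$ where $x\cdot e-(c-\kappa_j)t$ is within $1$ of its supremum. A subsequence converges to an entire solution $U$ with values in $[p,q]$. It satisfies $U(0,0)\ge p+\eta$, and $U\le p+\eta$ on $\{x\cdot e\ge ct+1,\ t\le0\}$.

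By Lemma 8, $U>q-\eta/2$ on a closed ball of radius $\varrho$, where $\varrho$ is given by Lemma 2 for $c'=c/2$. For $j$ large, $U_j\ge q-\eta$ on this ball. By Lemma 2 the ball expands forever, a contradiction. ∎

Let $g(u)=u(u-\frac14)(1-u)$. Its front $(1,0)$ has a speed $c_g>0$. Let $\eta_g,\kappa_g$ be the corresponding constants in Lemma 9. For small $\varepsilon>0$, define the $C^1$ function
$$f_\varepsilon(u)=g(u)\ \ (u\ge0),\qquad f_\varepsilon(u)=-\varepsilon g(-u/\varepsilon)\ \ (u\le0).$$
Its wells are $a=-\varepsilon$, $0$ and $b=1$, and $c_a=c_b=c_g$. By (F1) and (F2), $0<c_*<c_g$.

A small positive tilt raises $c_b$ and lowers $c_a$. So (H) holds on a nonempty open set of nonlinearities arbitrarily close to $f_\varepsilon$. For $\varepsilon$ small, all $f$ in such a set have the following property, with $\eta\le\eta_g$.

**(N)** *An entire solution with values in $[a,b]$ such that $U(0,0)>0$ and $U\le\eta$ on $\{x\cdot e\ge c_at,\ t\le0\}$ is at least $b-\eta$ on arbitrarily large balls.*

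Indeed, such a $U$ is a $\kappa_g$-solution for $g$, and $c_a\ge c_g-\kappa_g$. Also $\sup_{t\le0}U>\eta_g$, because $f<0$ on $(0,\eta_g]$. Lemma 9 gives $U\ge1-\eta_g$ on arbitrarily large balls. Since $f>0$ on $[1-\eta_g,b)$, we get $U\ge b-\eta$ on large balls a bounded time later.

From now on $f$ satisfies (H) and (N).

### 6.2 Limits at the edge

**Lemma 10 (choice of an edge point).** *Let $c>0$ and $T_j\to\infty$. Let $E_j\subset\mathbb R^d\times[T_j/2,2T_j]$ be closed sets on which $|x|\le ct+o(T_j)$. Let $(x_j,T_j)\in E_j$, with $x_j/T_j\to ce$ and $|e|=1$. Then there are $(x_j^*,t_j^*)\in E_j$, at distance $o(T_j)$ from $(x_j,T_j)$, with the following property. If $x\cdot e>ct$, then for $j$ large the outward radial half-line from $x_j^*+x$, at time $t_j^*+t$, does not meet $E_j$.*

*Proof.* Choose $\delta_j\to0$ such that $\delta_j^2T_j$ bounds both $o(T_j)$ errors in the hypotheses. Let $(x^*_j,t^*_j)$ maximize on $E_j$ the function
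$$\Psi_j(x,t)=|x|-ct-\delta_j\big(|x-x_j|+|t-T_j|\big).$$
Comparing with the value at $(x_j,T_j)$ gives $|x_j^*-x_j|+|t_j^*-T_j|\le2\delta_jT_j$. Moreover
$$\Psi_j(x_j^*+x,t_j^*+t)-\Psi_j(x_j^*,t_j^*)\to x\cdot e-ct,$$
and $\Psi_j$ increases along outward half-lines. ∎

We call a limit of solutions translated by $(x_j^*,t_j^*)$ an *edge limit*.

Let $\mathcal C$ be the class of solutions not of type $b$ whose data are compactly supported, polar monotone, and valued in $[a,b]$. For $u\in\mathcal C$, let $A$ be the complement of $G_0^-$. It is a compact set.

**Lemma 11 (the phase $b$ at the edge).** *For $u\in\mathcal C$ we have $A\subset\overline B(0,c_a)$. Suppose $u(x_j,T_j)\ge\eta$, $T_j\to\infty$ and $|x_j|/T_j\to c_a$. Then, along a subsequence, $u\ge b-\eta$ on balls whose radii tend to infinity, within space-time distance $o(T_j)$ of $(x_j,T_j)$.*

*Proof.* Suppose $c=\max_A|y|\ge c_a$. Take points with $u(x_j,T_j)\ge\eta$ and $|x_j|/T_j\to c$, and apply Lemma 10 to the set $\{u\ge\eta\}$. The edge limit satisfies the hypotheses of (N), which gives the large balls. If $c>c_a$, they define a germ of $b$ outside $\overline B(0,c_a)$. By Lemma 7, $u$ would then be of type $b$. ∎

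### 6.3 Contact occurs only on the axis

The *polar angle* of a point is its angle with $e_1$.

**Lemma 12 (no contact off the axis).** *For every $\vartheta\in(0,\pi/2]$ there is $\gamma>0$ such that, for all $u\in\mathcal C$, no point of $A$ has both polar angle at least $\vartheta$ and modulus at least $c_a-\gamma$.*

*Proof.* Suppose not. Then there are $u_j\in\mathcal C$, times $T_j\to\infty$ and points $x_j$ with
$$u_j(x_j,T_j)>\eta,\qquad|x_j|/T_j\to c_a .$$
By polar monotonicity, we may assume that $x_j$ has polar angle exactly $\vartheta$. By Lemmas 7 and 11, we may take $T_j$ so large that $|x|\le c_at+o(T_j)$ on
$$E_j=\{(x,t):|u_j(x,t)|\ge\eta,\ T_j/4\le t\le2T_j\}.$$

*Claim.* Let $(y_j,t_j)\in E_j$, with $T_j/2\le t_j\le T_j$ and $|y_j|=c_at_j+o(T_j)$. Along a subsequence, there are $(y_j',t_j')=(y_j,t_j)+o(T_j)$ such that $u_j(\cdot,t'_j)$ has the $a$-shell $[|y_j'|,|y_j'|+L]$ on the set of points whose polar angle is at least that of $y_j'$.

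To prove the claim, take an edge limit $U$. It satisfies $|U(0,0)|\ge\eta$, and $|U|\le\eta$ on $\{x\cdot e\ge c_at\}$ for all $t\in\mathbb R$.

If $U\ge0$, then (N) gives large balls where $U\ge b-\eta$. By Lemma 2 for the front $(b,0)$, they expand faster than $c_a$ and cross the plane $\{x\cdot e=c_at\}$. This is impossible.

So, by Lemma 8, translates of $U$ along this plane converge to the front $(a,0)$. At some time there is thus a segment parallel to $e$ and ending beyond the plane, on which $U<\eta$, and on whose initial part of length $L$ we have $U<a+\eta$. These strict inequalities pass to $u_j$ along the corresponding ray. Lemma 10 gives $u_j<\eta$ on the rest of that ray. Polar monotonicity extends these upper bounds to larger polar angles, which proves the claim.

Fix $\varepsilon\in(0,1/2)$ with $\ell\varepsilon<c_a\sin(\vartheta/3)$, where $\ell$ is from Lemma 6. Let $y_j$ have modulus $|x_j|$ and polar angle $\vartheta/2$. Then $u_j(y_j,T_j)>\eta$. The claim gives $(y_j',t_j')=(y_j,T_j)+o(T_j)$ with $u_j(y_j',t_j')<-\eta$.

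We trace this point backwards. Apply Lemma 2 to the front $(0,a)$, with balls shrinking at speeds arbitrarily close to $c_a$. It shows that there are points $z_j$ with
$$u_j\big(z_j,(1-\varepsilon)T_j\big)<-\eta,\qquad|z_j-y_j|\le c_a\varepsilon T_j+o(T_j).$$
Since also $|z_j|\le c_a(1-\varepsilon)T_j+o(T_j)$, we must have $z_j=(1-\varepsilon)y_j+o(T_j)$.

Apply the claim again at $(z_j,(1-\varepsilon)T_j)$. At a time $(1-\varepsilon)T_j+o(T_j)$, it gives an $a$-shell of radius $c_a(1-\varepsilon)T_j+o(T_j)$, on all polar angles at least $\vartheta/2+o(1)$. These angles cover the ball $B(x_j,c_aT_j\sin(\vartheta/3))$.

By Lemma 6 and the choice of $\varepsilon$, the shell still holds at $(x_j,T_j)$. Its inner radius is then less than $|x_j|$, because $v_-<c_a$. Hence $u_j(x_j,T_j)\le\eta/2$, a contradiction. ∎

### 6.4 End of the proof

Let $\gamma$ be given by Lemma 12 for $\vartheta=\pi/2$. Let $\kappa$ be given by Lemma 9 for the front $(a,0)$. Choose $c'\in(v_+,c_a)$ with $c'>c_a-\min(\gamma,\kappa)$. Let $u\in\mathcal C$ be the scalar solution of Proposition 2. By Lemmas 7 and 11, $\overline U=\underline U=0$ for $|y|>c_a$.

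**Step 1: the phase $a$ lines the sphere.** By (7), some point with $y_1\le-c'$ lies outside $G_0^+\cap G_0^-$. By Lemma 12 it lies in $G_0^-$, so it lies outside $G_0^+$. Therefore
$$c:=\max\{|y|:y\notin G_0^+\}\in[c',c_a].$$
By polar monotonicity $-ce_1\notin G_0^+$, and by Lemma 12 $-ce_1\in G_0^-$.

Take an edge limit of the set $\{u\le-\eta\}$ at this point. Its values lie in $[a,0]$, and it satisfies the hypotheses of Lemma 9. Hence $-ce_1$ is a germ of $a$.

Let $\Omega$ be the component of $B(0,c_a)\setminus A$ that contains the points just inside $-ce_1$. By Lemma 3(2), $\Omega\subset G_a^-$. By Lemma 12, $\Omega$ contains all points of $B(0,c_a)$ near any given point of its boundary other than $c_ae_1$.

**Step 2: the contact is permanent.** Let $\rho(t)=\sup\{|x|:u(x,t)\ge\eta\}$, with $\rho(t)=0$ if this set is empty. We show that $\rho(t)/t\to c_a$. Otherwise, by Lemma 11, $\rho(T_j)\le(c_a-\delta)T_j$ for some $\delta\in(0,c_a)$ and some $T_j\to\infty$.

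By Lemma 2 for the front $(0,b)$,
$$u\le\eta\quad\text{for }|x|>(c_a-\delta)T_j+2c_b(t-T_j),\quad t\in\{T_j\}\cup[T_j+\tau,\infty).$$
Choose $\varepsilon$ with $(2c_b+c_a)\varepsilon<\delta$, and choose $y_*\in\Omega$ with $|y_*-c_ae_1|<c_a\varepsilon/4$. For $T_j\le t\le(1+\varepsilon)T_j$, the balls
$$B\big(T_jy_*,\ \varrho+\tfrac{c_a}2(t-T_j)\big)$$
stay well inside this region. By Lemma 2 for the front $(a,0)$, $u\le a+\eta$ on the last of them.

That ball contains the segment $\{re_1:|r-c_aT_j|\le c_a\varepsilon T_j/4\}$. By polar monotonicity, $u\le a+\eta$ on the whole corresponding annulus. So $u$ is of type $a$, a contradiction.

**Step 3: the phase $b$ fills the cone.** Fix $\theta\in(0,1)$ and any sequence $t_j\to\infty$. By Step 2 and polar monotonicity, $u\ge\eta$ at time $\theta t_j$ at a point $\theta c_at_je_1+o(t_j)$. By Lemma 11, along a subsequence, $u\ge b-\eta$ on large balls nearby.

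By Lemma 2 for the front $(b,a)$, these balls expand at any speed below $c_*$ until time $t_j$. The sequence $t_j$ was arbitrary, so
$$B\big(\theta c_ae_1,(1-\theta)c_*\big)\subset G_b^+ .$$
These balls cover the interior of $K$. In particular $K\subset A$.

**Step 4: the phase $a$ fills the rest.** Let $K'\supset K$ be the convex hull of $A$. By Lemmas 11 and 12, it lies in $\overline B(0,c_a)$ and meets the boundary only at $c_ae_1$.

From any point of $B(0,c_a)\setminus K'$, the outward ray avoids $K'$ and reaches the sphere at a point other than $c_ae_1$. By Step 1,
$$B(0,c_a)\setminus K'\subset G_a^- .$$

Suppose $K'\ne K$. Then there are a unit vector $\nu$ and a point $y_0\in A$ with
$$y_0\cdot\nu=\max_{y\in A}y\cdot\nu>\max(c_*,\,c_ae_1\cdot\nu).$$
In particular $y_0\ne c_ae_1$, so $|y_0|<c_a$. A small ball tangent at $y_0$ inside $\{y\cdot\nu>y_0\cdot\nu\}$ lies in $G_a^-$, whereas $y_0\notin G_a^-$. Lemma 3(1) for the front $(a,b)$ gives $-y_0\cdot\nu\ge-c_*$, a contradiction.

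Hence $K'=K$. Since $a\le u\le b$, Theorem 3 is proved. ∎
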